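# The symplectic Thom conjecture by excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ozsváth and Szabó that a symplectic surface in a closed symplectic four-manifold has the least genus in its homology class. Like their proof, it compares two Spin$^c$ structures and then appeals to Taubes. Here the comparison is made by deforming the Seiberg-Witten equations, and the deformation is controlled by a Liouville theorem on the normal bundle of the surface. The argument uses no gluing theorem, no Floer homology, and no information about monopoles on three-manifolds.

## 1. Introduction

Thom's conjecture on the genus of surfaces in $\mathbb{CP}^2$ was settled by Kronheimer and Mrowka [9] and by Morgan, Szabó and Taubes [11]. With the work of Taubes [16], [17], these methods cover symplectic surfaces of nonnegative square. Fintushel and Stern [6] dealt with spheres of negative square. Ozsváth and Szabó [13] proved the general case, and later gave a second proof using Heegaard Floer homology and Lefschetz pencils [14]. A proposed proof by trisections [10] contains a flaw; see [4, Remark 2.4]. Bauer-Furuta invariants, when they do not vanish, give a genus bound which is weaker by one [8]. The purpose of this paper is to give a simpler proof of the full theorem.

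**Theorem 1.1** (Ozsváth-Szabó). *Let $\Sigma_0$ be a closed, connected, embedded symplectic surface in a closed symplectic four-manifold. Then $g(\Sigma)\ge g(\Sigma_0)$ for every smoothly embedded, closed, oriented surface $\Sigma$ homologous to $\Sigma_0$.*

**Corollary 1.2.** *The same holds when $\Sigma_0$ is a smooth, connected complex curve in a closed Kähler surface.*

Tubing components together does not change the total genus, so we take all surfaces, and all four-manifolds, to be connected.

Theorem 1.1 will follow from an existence theorem for monopoles, which needs some notation. Let $X$ be a closed, oriented four-manifold, and fix a component $\mathcal C$ of $\{x\in H^2(X;\mathbb R): x^2>0\}$. Let $\mathfrak s$ be a Spin$^c$ structure, with spinor bundles $W^\pm$ and Clifford multiplication $\rho$. *Parameters* for $\mathfrak s$ consist of:

- a Riemannian metric;
- an operator $D\colon\Gamma(W^+)\to\Gamma(W^-)$ which differs from a Spin$^c$ Dirac operator by a complex linear term of order zero;
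- a closed real two-form $\Omega$ with $[\Omega]\in\mathcal C$.

For a real one-form $a$, put $D_a=D-i\rho(a)$. For $\Phi\in\Gamma(W^+)$, define a real self-dual form $q(\Phi)$ by $\langle q(\Phi),\eta\rangle=\frac12\langle -i\rho(\eta)\Phi,\Phi\rangle$. The Seiberg-Witten equations are

$$D_a\Phi=0,\qquad (da-\Omega)^+=q(\Phi). \tag{1}$$

They are invariant under the gauge transformations $(a,\Phi)\mapsto(a-iu^{-1}du,\,u\Phi)$, where $u\colon X\to S^1$. No solution has $\Phi=0$, because an anti-self-dual form $da-\Omega$ would give

$$[\Omega]^2=\int_X(da-\Omega)^2\le 0. \tag{2}$$

The space of parameters is path connected, and the solutions modulo gauge over any path form a compact set (Section 5). So when the expected dimension $d(\mathfrak s)$ is zero, counting solutions gives a number $\mathrm{SW}(\mathfrak s)\in\mathbb Z/2$ which depends only on $\mathfrak s$ and $\mathcal C$.

**Theorem 1.3.** *Let $\Sigma\subset X$ be an embedded, closed, oriented surface with $[\Sigma]^2=-n<0$. Suppose that $d(\mathfrak s)=0$, that $\mathrm{SW}(\mathfrak s)=1$, and that*

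$$\langle c_1(\mathfrak s),[\Sigma]\rangle\le -2g(\Sigma)-n .$$

*Then equations (1) for $\mathfrak s-\mathrm{PD}[\Sigma]$ have a solution for every choice of parameters.*

*Remark 1.4.* Theorem 1.3 is a weak form of the relation in [13, Theorem 1.3]. We do not reprove the exact relation, since Theorem 1.1 does not need it. Its proof in [13] rests on the classification of monopoles on circle bundles [12], on gluing with an obstruction bundle, on a calculation of that bundle, and on the blow-up formula, and spheres are handled by [6]. None of these is used here. Beyond standard elliptic theory and complex geometry, our one substantial input is Taubes' Theorem 3.1, which [13] also uses.

*Remark 1.5.* Several ideas are borrowed. From [13] come the comparison of $\mathfrak s$ with $\mathfrak s-\mathrm{PD}[\Sigma]$, the long neck, the Dolbeault operator near $\Sigma$, the associated ruled surface, and the deduction in Section 3. An algebraic counterpart of the comparison is in [5]. Rotating two spinors into each other is the usual device for excision of indices [3, §7.1], and Bauer [1] applied it to the Seiberg-Witten equations on connected sums. The pointwise bound in Section 5 adapts [9]. The integration by parts in Section 6 is Witten's [18], and it is used on cylinders in [12]. The new ingredients are the coupled equations (4)-(5) and the Liouville theorem for them, Proposition 6.2. The latter asks only that the spinors be bounded, so we never need to know how a solution behaves at infinity.

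Section 2 derives Theorem 1.3 from three propositions, and Section 3 deduces Theorem 1.1. The three propositions are proved in Sections 4, 5 and 6.

## 2. The homotopy

We count solutions as follows; see [15] and [2, Proposition 14]. A smooth Fredholm section of index zero of a Banach bundle, with compact zero set, has a count in $\mathbb Z/2$. This is the number of zeros when they are transverse. It depends only on the section near its zero set, and it is constant along any smooth path of such sections whose total zero set is compact.

Fix $p>4$. One-forms and spinors will be of class $L^p_1$, and gauge transformations of class $L^p_2$.

**The normal bundle.** Make $\Sigma$ a Riemann surface, and make its normal bundle $\pi\colon L\to\Sigma$ a holomorphic line bundle with a Hermitian metric of negative curvature. Let $r$ be the norm on $L$, and put

$$t=\log r,\qquad \varphi=d^ct,\qquad \nu=d\varphi,$$

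where $d^c=i(\bar\partial-\partial)$. Thus $\varphi$ is the angular form, and $\nu$ is the pull-back of an area form on $\Sigma$. Write

$$N_R=\{t\le R\},\qquad Y_R=\partial N_R,\qquad N=N_0,\qquad Y=Y_0 .$$

Let $f$ be a smooth positive function of $r^2$, with positive derivative, which equals $r^2$ for $r^2\ge\frac12$. Then

$$\kappa=d(f\varphi)=f\nu+df\wedge\varphi$$

is a Kähler form on $L$. We give $L$ the Hermitian metric with fundamental form $\kappa/f$. For $t\ge0$ this form is $\nu+2\,dt\wedge\varphi$, so the end of $L$ is a cylinder.

Identify a tubular neighborhood of $\Sigma$ with $N_1$. There $\mathfrak s$ is the canonical Spin$^c$ structure of $L$ twisted by $E_0=\pi^*E$, for some Hermitian holomorphic line bundle $E$ on $\Sigma$. We have

$$\langle c_1(\mathfrak s),[\Sigma]\rangle=2\deg E+2-2g(\Sigma)-n,$$

so the hypothesis of Theorem 1.3 says that

$$\deg E<0. \tag{3}$$

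Put $E_1=E_0(-\Sigma)=\pi^*(E\otimes L^{-1})$, and let $s\colon E_1\to E_0$ be multiplication by the tautological section. Multiply the pulled-back norm on $E_0$ by $f^{-1/4}$, and the one on $E_1$ by $f^{1/4}$. Then $s$ is a unitary isomorphism where $r^2\ge\frac12$, and we use it to identify the two bundles there. For $i=0,1$, set

$$W_i^+=E_i\oplus\Lambda^{0,2}E_i,\qquad W_i^-=\Lambda^{0,1}E_i,\qquad D=\sqrt2(\bar\partial+\bar\partial^*).$$

On the cylindrical end these data are invariant under translation in $t$.

The path $x+\lambda\,\mathrm{PD}[\Sigma]$, with $\lambda$ running from $0$ to $\langle x,[\Sigma]\rangle/n$, stays in $\mathcal C$ if $x\in\mathcal C$. It ends at a class which vanishes on $\Sigma$. We may therefore choose parameters for $\mathfrak s_0=\mathfrak s$ which agree on $N_1$ with the metric and operator above, and which have $\Omega=0$ there. Replacing $W_0$ by $W_1$ over $N$ gives parameters for $\mathfrak s_1=\mathfrak s-\mathrm{PD}[\Sigma]$.

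For $T\ge3$, insert a cylinder $[0,T]\times Y$ to obtain $X_T\supset N_T$, with parameters for both structures. We also allow $X_\infty=L$, with $\Omega=0$ and local Sobolev classes.

**The ruled surface.** Let $P\to\Sigma$ be the ruled surface obtained by adding a section at infinity to $L$, and let $Q=P\setminus\operatorname{int}N$. The bundles $E_0=\pi^*E$ and $E_1=E_0(-\Sigma)$ extend to $P$. Extend all the Hermitian metrics from $N_2$ to $P$, keeping $s$ unitary over $Q$. This defines $W_i^\pm$ and $D$ over $P$.

Let $j\colon P\to N_2$ be the fold map, which is the identity on $N_2$ and sends $v$ to $e^4v/|v|^2$ elsewhere. It is Lipschitz and commutes with $\pi$. For a one-form $a$ defined on $N_2$, put

$$\hat a=j^*a,\qquad \mathcal E(a)=\|da\|_{L^p(N_2)} .$$

**Proposition 2.1.** *There are constants $\delta_0>0$ and $C$ with the following property. If $\mathcal E(a)\le\delta_0$, then every section $\psi$ of $W_0^+$ or of $W_1^+$ over $P$ satisfies*

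$$\|\psi\|_{L^4}\le C\|D_{\hat a}\psi\|_{L^2},\qquad \|\psi\|_{L^\infty}\le C\|D_{\hat a}\psi\|_{L^p}.$$

*On $W_1^+$ the operator $D_{\hat a}$ has index zero, and hence is invertible for such $a$.*

**The coupled equations.** Let $\tau\in[0,\pi/2]$. A configuration consists of a one-form $a$ on $X_T$ and four positive spinors:

- sections $\Phi_0$ of $W_0^+$ and $\Phi_1$ of $W_1^+$ over $N$;
- a spinor $\Phi$ over $X_T\setminus\operatorname{int}N$;
- a spinor $\Psi$ over $Q$.

They are required to match along $Y$:

$$\Phi=\cos\tau\,\Phi_0+\sin\tau\,\Phi_1,\qquad \Psi=-\sin\tau\,\Phi_0+\cos\tau\,\Phi_1 . \tag{4}$$

The equations are

$$\begin{gathered} D_a\Phi_0=0,\qquad D_a\Phi_1=0,\qquad D_a\Phi=0,\qquad D_{\hat a}\Psi=0,\\ (da-\Omega)^+=\begin{cases}q(\Phi_0)+q(\Phi_1)&\text{on }N,\\ q(\Phi)&\text{off }N.\end{cases}\end{gathered} \tag{5}$$

A gauge transformation $u$ acts on $\Psi$ through $u\circ j$, and on the other fields as usual.

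When $\tau=0$, the pair $(\Phi_0,\Phi)$ is a spinor for $\mathfrak s_0$ on $X_T$, and $(\Phi_1,\Psi)$ is a section of $W_1^+$ over $P$. When $\tau=\pi/2$, the pair $(\Phi_1,\Phi)$ is a spinor for $\mathfrak s_1$, and $(\Phi_0,-\Psi)$ is a section of $W_0^+$ over $P$. In both cases we call the section over $P$ the *auxiliary spinor*. A solution is *ordinary* if $\tau\in\{0,\pi/2\}$ and the auxiliary spinor vanishes. The ordinary solutions are thus the solutions of (1) for $\mathfrak s_0$ and for $\mathfrak s_1$.

For finite $T$, this is a smooth family of Fredholm problems. Indeed, on $[0,1]\times Y$ the spinors $\Phi$ and $\Psi$ are sections of the same bundle, and $\hat a=a$. Rotate the pair $(\Phi,\Psi)$ back through an angle which equals $\tau$ near $t=0$ and vanishes near $t=1$. This turns (4) into the matching condition for $\tau=0$. The four Dirac equations become the single equation on the closed manifold $X_T\sqcup P$ given by

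$$D_a\oplus D_{\hat a}+(\text{a term of order zero, independent of } a). \tag{6}$$

The map $a\mapsto\hat a$ is compact from $L^p_1$ to $L^\infty$. So the equations define a smooth Fredholm section over the space of gauge classes of configurations whose spinors are not all zero. By (2), every solution lies in this space.

**Proposition 2.2.** *For finite $T$ and $\delta\le\delta_0$, the solutions of (4)-(5) with $\mathcal E(a)\le\delta$ and $\tau\in[0,\pi/2]$ form a compact set modulo gauge.*

**Proposition 2.3.** *There are $\delta\in(0,\delta_0]$ and a finite $T$ with the following property. If a solution of (4)-(5) on $X_T$ is ordinary, or has $\mathcal E(a)\le\delta$, then it has $\mathcal E(a)\le\delta/2$.*

*Proof of Theorem 1.3.* Take $\delta$ and $T$ from Proposition 2.3, and work in the open set $\mathcal U=\{\mathcal E(a)<\delta\}$. By Propositions 2.2 and 2.3, the solutions in $\mathcal U$, for all $\tau$ together, form a compact set.

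At $\tau=0$ the auxiliary operator is invertible throughout $\mathcal U$, by Proposition 2.1. So the index of the problem is $d(\mathfrak s_0)=0$, and its solutions are ordinary. Scaling the term $q(\Phi_1)$ to zero does not change them. What remains is (1) together with an invertible linear equation, and this has the same count as (1). All solutions of (1) lie in $\mathcal U$, by Proposition 2.3. Hence the count at $\tau=0$ is $\mathrm{SW}(\mathfrak s_0)=1$. The count at $\tau=\pi/2$ is therefore also $1$.

Now take $\tau=\pi/2$. Let $b(a)$ be the coexact part of $a$ on $X_T$, which is gauge invariant. For $w\in[0,1]$, replace $a$ by $a_w=a-w\,b(a)$ in the equation for the auxiliary spinor, and multiply the term $q(\Phi_0)$ by $1-w$. Since $\mathcal E(a_w)=(1-w)\mathcal E(a)$, Proposition 2.1 forces the auxiliary spinor to vanish for every $w$. So the solutions in $\mathcal U$ do not change, and the count remains $1$.

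At $w=1$ we have (1) for $\mathfrak s_1$, together with an auxiliary linear equation. Since $\mathcal E(a_1)=0$, that equation has only the zero solution for every $a$, whether or not it lies in $\mathcal U$. All solutions of (1) lie in $\mathcal U$, so we may drop the restriction to $\mathcal U$ without changing the count.

Finally, move the parameters in (1) along a path to any prescribed ones, leaving the auxiliary equation as it is. The solutions along the path are those of (1), so they form a compact set. The count is still $1$ at the end, and so there is a solution. ∎

## 3. Proof of Theorem 1.1

Let $(X,\omega)$ be a closed symplectic four-manifold, with a compatible metric, canonical class $K$, and canonical Spin$^c$ structure $\mathfrak s_\omega$. Then $c_1(\mathfrak s_\omega)=-K$ and $d(\mathfrak s_\omega)=0$. A Hermitian line bundle $V$ with unitary connection $B$ determines the operator $D=\sqrt2(\bar\partial_B+\bar\partial_B^*)$ for $\mathfrak s_\omega\otimes V$.

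**Theorem 3.1** (Taubes [16], [17]; see [7, Lecture 4]). *Consider (1) with this metric and operator, and with $\Omega=\lambda\omega-iF_B$. For all sufficiently large $\lambda$:*

1. *if $V$ is trivial, there is exactly one solution up to gauge, and it is transverse;*
2. *if $c_1(V)\cdot[\omega]<0$, there are no solutions.*

These are statements about the equations, and their proofs make no use of the value of $b_2^+(X)$. Take $\mathcal C$ to be the component containing $[\omega]$. It contains $[\Omega]$ for large $\lambda$, so $\mathrm{SW}(\mathfrak s_\omega)=1$.

We claim that every embedded, closed, oriented surface $\Sigma$ with $\int_\Sigma\omega>0$ satisfies

$$2g(\Sigma)-2\ge[\Sigma]^2+\langle K,[\Sigma]\rangle. \tag{7}$$

Blow up $X$ symplectically at a point off $\Sigma$, with an exceptional sphere of small area, and tube $\Sigma$ to that sphere taken with the opposite orientation. This lowers $[\Sigma]^2$ by one and raises $\langle K,[\Sigma]\rangle$ by one. It preserves the genus and keeps the area positive. Repeating it, we may assume that $[\Sigma]^2=-n<0$.

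Suppose (7) fails. Both sides are even, so $\langle c_1(\mathfrak s_\omega),[\Sigma]\rangle\le-2g(\Sigma)-n$. By Theorem 1.3, the equations for $\mathfrak s_\omega-\mathrm{PD}[\Sigma]$ have a solution for all parameters. This contradicts the second part of Theorem 3.1, because $-\mathrm{PD}[\Sigma]\cdot[\omega]<0$. So (7) holds.

A symplectic surface $\Sigma_0$ has positive area, and the adjunction formula gives equality in (7) for it. Applying (7) to a homologous surface $\Sigma$ gives $g(\Sigma)\ge g(\Sigma_0)$. ∎

## 4. The Dirac operator over the ruled surface

We use the following consequence of Hodge theory on a compact manifold with boundary. On $N_R$, every real one-form $a$ is gauge equivalent to

$$\pi^*h+b,\qquad\text{with}\quad d^*b=0\quad\text{and}\quad \|b\|_{L^k_1}\le C_R\|da\|_{L^k}\quad(k=2,p). \tag{8}$$

Here $h$ lies in a fixed compact set of harmonic one-forms on $\Sigma$.

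*Proof of Proposition 2.1.* First let $a=\pi^*h$. Then $\hat a=\pi^*h$ is closed, and it defines a new holomorphic structure $E_i'$ on $E_i$. The kernel of $D_{\hat a}$ is

$$H^0(P,E_i')\oplus H^2(P,E_i').$$

On a fiber of $P$, the bundles $E_0'$ and $E_1'$ have degrees $0$ and $-1$. Their Serre duals have degrees $-2$ and $-1$. So all of these groups vanish, except perhaps $H^0(P,E_0')$. A holomorphic section of $E_0'$ vanishes on $\Sigma$ by (3), and therefore vanishes on every fiber. Hence $D_{\hat a}$ is injective. Also, a line bundle of fiber degree $-1$ has no cohomology in any degree, so the index on $W_1^+$ is zero.

By ellipticity, $\|\psi\|_{L^k_1}\le C\|D_{\pi^*h}\psi\|_{L^k}$ for $k=2,p$, uniformly for $h$ in a compact set. For general $a$, apply (8) on $N_2$. After a gauge transformation,

$$\|\hat a-\pi^*h\|_{L^\infty}\le C\,\mathcal E(a).$$

So the estimates persist when $\mathcal E(a)$ is small, and the index is unchanged. The Sobolev inequalities give the stated bounds, which are gauge invariant. ∎

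## 5. Compactness

**Lemma 5.1.** *Suppose $(a,\Phi)$ solves (1) on an open set, and let $\zeta$ be a smooth function with compact support in that set and $0\le\zeta\le1$. Then $\zeta|\Phi|\le C$. The constant depends only on pointwise bounds for the parameters, for $\zeta$, and for their derivatives.*

*Proof.* Write $D=D'+Z$, where $D'$ is a Spin$^c$ Dirac operator, and let $\nabla$ be its connection twisted by $a$. Apply the Weitzenböck formula to $D'_a\Phi=-Z\Phi$. Since $Z$ is complex linear, its covariant derivative does not involve $a$. Using $2|q(\Phi)|^2=|\Phi|^4$, we get

$$\operatorname{Re}\langle\nabla^*\nabla\Phi,\Phi\rangle\le C|\Phi|^2+C|\Phi||\nabla\Phi|-|\Phi|^4 .$$

Hence $v=|\Phi|^2$ satisfies $d^*dv\le Cv-2v^2$. At a positive maximum of $\zeta^2v$ we have $\zeta\,dv=-2v\,d\zeta$, and so

$$0\le d^*d(\zeta^2v)=\zeta^2d^*dv+v\,d^*d(\zeta^2)+8v|d\zeta|^2\le C'v-2\zeta^2v^2 .$$

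Thus $\zeta^2v\le C'/2$. ∎

**Lemma 5.2.** *For solutions of (4)-(5) on $X_T$, with $T$ finite, which are ordinary or have $\mathcal E(a)\le\delta_0$, all four spinors are bounded pointwise by a constant independent of $T$ and $\tau$.*

*Proof.* For ordinary solutions, apply Lemma 5.1 with $\zeta=1$.

In the other case, Lemma 5.1 bounds $\Phi$ outside $N_1$. Let $\chi(t)$ equal $1$ for $t\le1$ and $0$ for $t\ge2$, and regard $\chi\Phi$ as a spinor over $Q$. By (4), the pairs

$$(\Phi_0,\ \cos\tau\,\chi\Phi-\sin\tau\,\Psi),\qquad(\Phi_1,\ \sin\tau\,\chi\Phi+\cos\tau\,\Psi)$$

are $L^p_1$ sections of $W_0^+$ and $W_1^+$ over $P=N\cup Q$. Their images under $D_{\hat a}$ are bounded by $|d\chi||\Phi|\le C$. By Proposition 2.1, both sections are bounded. This bounds $\Phi_0$, $\Phi_1$, $\chi\Phi$ and $\Psi$. ∎

*Proof of Proposition 2.2.* Consider a sequence of solutions, with $\tau$ converging. By Lemma 5.2, $(da)^+$ is uniformly bounded. In Coulomb gauge, with the harmonic part in a bounded set, $a$ is then bounded in $L^p_1$. By (6), so are the spinors. A subsequence converges uniformly. The equations and the elliptic estimates improve this to convergence in $L^p_1$. ∎

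The same argument, with Lemma 5.1, proves the compactness of the solutions of (1) over a path of parameters.

To let $T$ grow, we need to control $da$ by its self-dual part. For $\epsilon>0$, let $\mu$ be the continuous function on $X_T$ which equals $e^{-\epsilon t}$ on $[0,T]\times Y$ and is constant on each side of this cylinder.

**Lemma 5.3.** *If $\epsilon$ is small, then for every finite $T$, every real one-form $a$ on $X_T$, and every $R\le T-1$,*

$$\int_{X_T}\mu|da|^2\le 4\int_{X_T}\mu|(da)^+|^2, \tag{9}$$

$$\|da\|_{L^p(N_R)}\le C_R\left(\|(da)^+\|_{L^p(N_{R+1})}+\|da\|_{L^2(N_{R+1})}\right). \tag{10}$$

*Proof.* Hodge theory on $Y$ gives $|\int_Ya\wedge da|\le C\|da\|^2_{L^2(Y)}$. By Stokes' theorem,

$$\left|\int\mu\,da\wedge da\right|=\left|\int d\mu\wedge a\wedge da\right|\le C\epsilon\int\mu|da|^2 .$$

Since $|da|^2=2|(da)^+|^2-*(da\wedge da)$, we obtain (9) when $C\epsilon\le\frac12$. Inequality (10) is the interior estimate for the elliptic operator $d^*\oplus d^+$, applied to the form $b$ given by (8) on $N_{R+1}$. ∎

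## 6. Bounded solutions over the normal bundle

Write $\bar\partial_a=\bar\partial-ia^{0,1}$, so that $\bar\partial_a^2=F$, where $F=-i(da)^{0,2}$. Recall that if $a\in L^p_1$ and $F=0$, then $\bar\partial_a$ has local holomorphic frames, of class $L^p_2$.

**Lemma 6.1.** *Let $M$ be a Hermitian holomorphic line bundle on $\Sigma$. Let $a$ be a real one-form on $L$ with $F=0$ and $da\wedge\kappa\le0$. Suppose that a section $\sigma$ of $\pi^*M$ satisfies $\bar\partial_a\sigma=0$, and that its pulled-back norm $|\sigma|$ tends to zero as $t\to\infty$. Then $\sigma=0$.*

*Proof.* The form $\kappa$ restricts to $f\nu$ on $Y_t$, and $f$ is constant there. Applying Stokes' theorem twice,

$$\int_{N_t}da\wedge\nu=\frac1f\int_{Y_t}a\wedge\kappa=\frac1f\int_{N_t}da\wedge\kappa\le0 . \tag{11}$$

Suppose $\sigma\not\equiv0$. Then $\log|\sigma|$ is locally integrable, and the Poincaré-Lelong formula gives

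$$dd^c\log|\sigma|\ge-i\pi^*F_M-da .$$

Put $m(t)=\int_{Y_t}\log|\sigma|\,\varphi\wedge\nu$. Let $\psi(t)$ be a smooth nonincreasing function, constant for $t\ll0$ and zero for $t\gg0$. Since $\nu\wedge\nu=0$ and $\pi^*F_M\wedge\nu=0$, we find

$$\int m\,\psi''\,dt=\int_L\log|\sigma|\,dd^c\psi\wedge\nu\ge-\int_L\psi\,da\wedge\nu\ge0 .$$

The last step follows by integrating (11) against $-\psi'$. As $-\psi'$ can be any nonnegative test function, $m$ agrees almost everywhere with a nondecreasing function. But $m(t)\to-\infty$ as $t\to\infty$, a contradiction. ∎

**Proposition 6.2.** *There is a $\delta\in(0,\delta_0]$ with the following property. If a solution of (4)-(5) on $L$ has bounded spinors, and is ordinary or has $\mathcal E(a)\le\delta$, then all four spinors vanish.*

*Proof.* Write

$$\Phi_i=(\alpha_i,\beta_i),\qquad \Phi=(\alpha,\beta),\qquad \Psi=(\alpha',\beta').$$

Each of the four pairs satisfies $\bar\partial_a\alpha=-\bar\partial_a^*\beta$, with $\hat a$ in place of $a$ over $Q$. Outside $N$, the curvature equation reads

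$$F=\bar\alpha\beta,\qquad \Lambda\,da=|\beta|^2-|\alpha|^2, \tag{12}$$

where $\Lambda$ is contraction with $\kappa/f$. On $N$, the right-hand sides are replaced by the corresponding sums over $\Phi_0$ and $\Phi_1$.

*Step 1: integration by parts.* Let $\chi$ equal $1$ on $Q$ and on $N_R\subset L$, and let it decrease linearly to zero on $[R,2R]\times Y$. Then $\int|d\chi|^2\le C/R$. With $\sum$ denoting the sum over the four spinors,

$$\sum\int\chi^2|\bar\partial_a\alpha|^2=-\sum\int\chi^2\langle F\alpha,\beta\rangle-2\int\chi\,\langle\bar\partial\chi\wedge\bar\partial_a\alpha,\beta\rangle .$$

The boundary terms along $Y$ cancel, because (4) is an orthogonal transformation. The fold contributes no term, because $d\hat a=j^*da$ as distributions.

By (12), the three spinors over $L$ contribute $\int_L\chi^2|F|^2$ to the sum $\sum\int\chi^2\langle F\alpha,\beta\rangle$. The contribution of $\Psi$ is at most $C\mathcal E(a)\|\Psi\|_{L^4}^2$ in absolute value. Since $\beta$ is bounded, the last term is at most $\frac12\int\chi^2|\bar\partial_a\alpha|^2+C/R$ in absolute value. Put

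$$\mathcal K=\sum\|\bar\partial_a\alpha\|^2_{L^2}=\sum\|\bar\partial_a^*\beta\|^2_{L^2}.$$

Letting $R\to\infty$, we find that $\mathcal K$ is finite, and that

$$\tfrac12\mathcal K+\|F\|^2_{L^2(L)}\le C\,\mathcal E(a)\,\|\Psi\|_{L^4}^2 . \tag{13}$$

*Step 2: $\Psi$ vanishes.* For an ordinary solution this holds by definition. Otherwise $\mathcal E(a)\le\delta\le\delta_0$. Extend $\alpha'$ and $\beta'$ over $N$ by

$$-\sin\tau\,\alpha_0+\cos\tau\,s\alpha_1\qquad\text{and}\qquad-\sin\tau\,s^*\beta_0+\cos\tau\,\beta_1 .$$

By (4), this produces $L^p_1$ sections $\tilde\alpha$ of $E_0$ and $\tilde\beta$ of $\Lambda^{0,2}E_1$ over $P$. The map $s$ commutes with $\bar\partial_a$, so its adjoint $s^*$ commutes with $\bar\partial_a^*$. Hence

$$\|\bar\partial_{\hat a}\tilde\alpha\|^2_{L^2}+\|\bar\partial^*_{\hat a}\tilde\beta\|^2_{L^2}\le C\mathcal K .$$

Apply Proposition 2.1 to the section $(\tilde\alpha,0)$ of $W_0^+$ and to the section $(0,\tilde\beta)$ of $W_1^+$. We get $\|\Psi\|^2_{L^4}\le C\mathcal K$, with $C$ independent of $\tau$ and $\delta$. If $\delta$ is small enough, (13) now forces $\mathcal K=0$, and so $\Psi=0$.

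In both cases, then, $\Psi=0$, and (13) gives $\mathcal K=0$ and $F=0$. Thus $\alpha,\alpha_0,\alpha_1$ are holomorphic, and so are the conjugates of $\beta,\beta_0,\beta_1$.

*Step 3: the other spinors vanish.* By (12), $\bar\alpha\beta=0$ on the connected set $\{t>0\}$. So one of $\alpha$ and $\beta$ vanishes identically. If $\beta=0$, then (4) shows that $\beta_0$ and $\beta_1$ vanish on $Y$, and hence on $N$ by the identity theorem. The same holds with $\alpha$ in place of $\beta$. It is therefore enough to show that the remaining one of $\alpha$ and $\beta$ also vanishes.

Suppose first that $\beta=0$. Then $da\wedge\kappa\le0$ on all of $L$, by (12). Extend $\alpha$ over $N$ by $\cos\tau\,\alpha_0+\sin\tau\,s\alpha_1$. The result is a holomorphic section of $E_0$, and it vanishes on $\Sigma$ by (3). So it equals $s\sigma$, where $\sigma$ is a bounded holomorphic section of $E_1$. On the end, the norm of $E_1$ is $r^{1/2}$ times the pulled-back norm. Lemma 6.1 therefore gives $\sigma=0$, and so $\alpha=0$.

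Suppose instead that $\alpha=0$. Then $da\wedge\kappa\ge0$. Extend $\beta$ over $N$ by $\cos\tau\,s^*\beta_0+\sin\tau\,\beta_1$. The conjugate of the result is a bounded section of $K_L\otimes E_1^{-1}$, killed by $\bar\partial_{-a}$. Now $K_L=\pi^*(K_\Sigma\otimes L^{-1})$. On the cylindrical end its norm is a constant times $r$ times the pulled-back norm, because $dz/z$ has constant length along a fiber with coordinate $z$. So the norm of $K_L\otimes E_1^{-1}$ is a constant times $r^{1/2}$ times the pulled-back norm. Lemma 6.1, applied to $-a$, gives $\beta=0$. ∎

*Proof of Proposition 2.3.* Take $\delta$ from Proposition 6.2. If no $T$ works, there is a sequence of solutions with $T\to\infty$ and $\mathcal E(a)>\delta/2$, each of which is ordinary or has $\mathcal E(a)\le\delta$. We may assume that the same alternative holds for all of them, and that $\tau$ converges.

By Lemma 5.2, the spinors and $(da)^+$ are uniformly bounded. The integral of $\mu$ is bounded independently of $T$. So (9) and (10) bound $da$ in $L^p(N_R)$ for each $R$. By (8) and (6), after gauge transformations all the fields are bounded in $L^p_1$ on each compact set.

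A diagonal subsequence converges, locally uniformly and weakly in $L^p_{1,\mathrm{loc}}$, to a solution on $L$ with bounded spinors. The limit is ordinary or has $\mathcal E(a)\le\delta$. By Proposition 6.2, its spinors vanish.

Along the subsequence, therefore, $(da)^+$ is uniformly bounded and tends to zero uniformly on each $N_R$. Since the integral of $\mu$ outside $N_R$ is at most $Ce^{-\epsilon R}$, the right side of (9) tends to zero. Hence $da\to0$ in $L^2(N_3)$, and (10) gives $\mathcal E(a)\to0$. This contradicts $\mathcal E(a)>\delta/2$. ∎
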